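\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\W}{\widetilde W^{1,p}(\Omega)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Continuity and differentiability of the $L^p$ Hardy constant under minimal assumptions on the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $H_p$ be the best constant in the $L^p$ Hardy inequality with distance to the boundary. We prove that for every domain the map $p\mapsto H_p$ is locally Lipschitz, and that it is differentiable outside a countable set. For bounded $C^1$ domains it is of class $C^1$ on the whole of $]1,\infty[$, and $H_p$ is attained if and only if $H_p<((p-1)/p)^p$. In every dimension $n\ge3$ differentiability can fail for a bounded Lipschitz domain.
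\end{abstract}

\parskip=5pt

\section{Introduction}

Let $\Omega\subsetneq\R^n$, $n\ge2$, be a domain and let $d(x)={\rm dist}(x,\partial\Omega)$. For $p\in]1,\infty[$, the $L^p$ Hardy constant $H_p=H_p(\Omega)$ is the largest $c\ge0$ such that
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^pdx\ge c\int_\Omega\frac{|u|^p}{d^p}dx\,,\qquad u\in C_c^\infty(\Omega).
\end{equation}
For convex domains it equals $c_p=((p-1)/p)^p$, see \cite{MMP,MaSo}, while for most other domains its value is unknown; see the survey \cite{B}. If $\Omega$ is bounded and of class $C^2$, then $H_p\le c_p$, and $H_p$ is attained precisely when $H_p<c_p$ \cite{MMP,MS}. Lamberti and Pinchover \cite{LP} extended this dichotomy to $C^{1,\gamma}$ domains; see also \cite{DPD}. Their proof uses the Hopf lemma, which is not available on $C^1$ domains.

The dependence on $p$ was investigated by Barbatis and Lamberti \cite{BL}. They showed that $p(1+H_p^{1/p})$ is non-decreasing and that $H_p$ is right-continuous for every domain. For bounded $C^2$ domains they showed that $H_p$ is continuous, and of class $C^1$ on the set where $H_p<c_p$. It is suggested in \cite{LP} that the results of that paper may help to weaken the $C^2$ assumption. For general domains, Koskela and Zhong \cite{KZ} proved that the set $\{p:H_p>0\}$ is open.

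We prove four results. First, for \emph{every} domain, $H_p$ is locally Lipschitz and semiconcave in $p$, with constants independent of the domain. In particular it has one-sided derivatives everywhere, and these agree outside a countable set, see Theorem~\ref{cont}. Second, again for every domain, $H_p$ is of class $C^1$ wherever there is a spectral gap, and its derivative is given by an explicit formula, see Theorem~\ref{gap}. Third, if $\Omega$ is bounded and of class $C^1$, then $H_p$ is of class $C^1$ on \emph{all} of $]1,\infty[$, and the dichotomy of \cite{MMP,MS,LP} remains true, see Theorem~\ref{diff}. Even for smooth domains, differentiability on the boundary of the set $\{p:H_p<c_p\}$ is not covered by \cite{BL}. Fourth, ``$C^1$'' cannot be replaced by ``Lipschitz'' in the differentiability statement when $n\ge3$, see Theorem~\ref{counter}. We do not decide the case of planar Lipschitz domains.

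The first result contrasts with the behaviour of the first Dirichlet eigenvalue of the $p$-Laplacian, which can be discontinuous in $p$ on irregular domains, as Lindqvist \cite{Lq} showed. Our starting point is the substitution used in \cite{BL} to prove monotonicity, which changes the exponent and preserves the density $|u/d|^p$. We show that it suffices to consider densities whose logarithmic gradient is $O(1/d)$, and for these the substitution works in both directions. No boundary asymptotics are needed.

The hardest step towards the third result is to exclude minimizers when $H_p=c_p$, see Theorem~\ref{nonex}. In place of barriers we use square function estimates for the level sets of $d$. The device of smoothing a Lipschitz graph at the scale of the distance is borrowed from harmonic analysis, see e.g.\ \cite{Da}.

\section{Preliminaries}

Unless we say otherwise, $\Omega$ is any open connected proper subset of $\R^n$. We denote by $\W$ the space of all $u\in W^{1,p}_{\rm loc}(\Omega)$ with $|\nabla u|,\,u/d\in L^p(\Omega)$, and we set
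\[
R_p[u]=\frac{\int_\Omega|\nabla u|^pdx}{\int_\Omega|u/d|^pdx}.
\]
Let $x_0\in\partial\Omega$ and $f(s)=\min\{1,(s-1)_+\}$. The Lipschitz functions
\begin{equation}\label{cut}
\eta_j(x)=f(jd(x))\,\big(1-f(|x-x_0|/j)\big)
\end{equation}
have compact support in $\Omega$, satisfy $d|\nabla\eta_j|\le4$, and equal $1$ on any given compact subset of $\Omega$ for large $j$. Hence $C_c^\infty(\Omega)$ is dense in $\W$, and $H_p$ is the infimum of $R_p$ on $\W\setminus\{0\}$. Minimizers are understood in this space, which is $W_0^{1,p}(\Omega)$ for bounded Lipschitz domains. The Hardy constant at infinity and the set of exponents with a spectral gap are
\[
H_p^\infty=\sup_{K\subset\Omega\ {\rm compact}}\ \inf_{0\ne u\in C_c^\infty(\Omega\setminus K)}R_p[u],\qquad \A=\{p\in]1,\infty[\,:\ H_p<H_p^\infty\}.
\]

We write $\Omega_k\to\Omega$ if ${\rm dist}(\cdot,\R^n\setminus\Omega_k)\to d$ locally uniformly in $\Omega$. By using a fixed test function we see that
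\begin{equation}\label{usc}
\Omega_k\to\Omega\quad\Longrightarrow\quad\limsup_{k\to\infty}H_p(\Omega_k)\le H_p(\Omega).
\end{equation}
We shall also use the invariance of $H_p$ under similarities, the elementary inequality $H_p(\Omega\times\R^l)\le H_p(\Omega)$, and the classical value $H_p(\R^l\setminus\{0\})=|(l-p)/p|^p$.

We fix a compact interval $I\subset]1,\infty[$ and set $\kappa=\min\{1,\min I-1\}$. A test function supported in a ball $B(x,d(x))$ shows that $H_p\le\Lambda_0$ for all $p\in I$, where $\Lambda_0=\Lambda_0(n,I)$. The following is a standard regularity result.

\begin{lem}\label{grad}
For every $\Lambda>0$ there exists $M_0=M_0(n,I,\Lambda)$ with the following property. If $p\in I$, $|W|\le\Lambda$, and $u\in W^{1,p}_{\rm loc}(\Omega)$ is a non-negative, non-trivial weak solution of $-\Delta_pu=Wu^{p-1}/d^p$, then $u\in C^1(\Omega)$, $u>0$ and $d|\nabla u|\le M_0u$.
\end{lem}
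{\em Proof.} Rescale $B(x,d(x)/2)$ to the unit ball. The potential is then bounded by $\Lambda$. The Harnack inequality gives $u(x)>0$ and bounds $u/u(x)$ on a smaller ball. The interior $C^{1,\alpha}$ estimate for bounded solutions with bounded right-hand side then bounds the gradient of $u/u(x)$ at the centre. Both estimates are proved in \cite[Section~1]{Li} for operators with growth function $\mathsf g$, with constants depending on $\mathsf g$ only through $\mathsf g(1)$ and through positive upper and lower bounds for $t\mathsf g'(t)/\mathsf g(t)$. For $\mathsf g(t)=t^{p-1}$ they are therefore uniform in $p\in I$. \hfill$\Box$

Let $M=(M_0+1)\max I$, where $M_0$ corresponds to $\Lambda=\Lambda_0+3$. We denote by $\D$ the set of all positive, locally Lipschitz functions $\rho$ on $\Omega$ such that
\[
\int_\Omega\rho\,dx=1,\qquad d\,|\nabla\ln\rho|\le M.
\]
For $\rho\in\D$ and $q\in I$ we set
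\[
V_q=\nabla d+\frac dq\nabla\ln\rho,\qquad F(q,\rho)=\int_\Omega|V_q|^q\rho\,dx.
\]
The function $u=d\rho^{1/q}$ satisfies $d\nabla u/u=V_q$, hence $R_q[u]=F(q,\rho)$. The point of the next lemma is that $\D$ does not depend on the exponent.

\begin{lem}\label{dens}
For all $p\in I$ we have $H_p=\inf_{\rho\in\D}F(p,\rho)$. More generally, for any compact set $K\subset\Omega$,
\[
H_{p,K}:=\inf_{u\ne0}\frac{\int_\Omega|\nabla u|^pdx+\int_K|u/d|^pdx}{\int_\Omega|u/d|^pdx}=\inf_{\rho\in\D}\Big(F(p,\rho)+\int_K\rho\,dx\Big).
\]
If $u$ is a minimizer of $R_p$ with $\int_\Omega|u/d|^pdx=1$, then $|u/d|^p\in\D$.
\end{lem}
{\em Proof.} The first claim is the case $K=\emptyset$ of the second, in which ``$\le$'' is clear. Let $0<\epsilon<1$. Choose a function in $C_c^\infty(\Omega)$ whose quotient is less than $H_{p,K}+\epsilon$, and let $K'$ be its support. By the Rellich--Kondrachov theorem,
\[
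\lambda=\min\Big\{\int_\Omega\Big(|\nabla u|^p+(1+{\bf 1}_K)\frac{|u|^p}{d^p}\Big)dx:\ u\in\W,\ \int_{K'}\frac{|u|^p}{d^p}dx=1\Big\}
\]
is attained at some $u\ge0$, and $\lambda\le H_{p,K}+1+\epsilon\le\Lambda_0+3$. This function solves
\[
-\Delta_pu=(\lambda{\bf 1}_{K'}-1-{\bf 1}_K)\,u^{p-1}/d^p.
\]
By Lemma~\ref{grad}, the normalized density $\rho$ proportional to $(u/d)^p$ belongs to $\D$. Moreover $F(p,\rho)+\int_K\rho\,dx+1\le\lambda$, which gives ``$\ge$''. The last claim follows from Lemma~\ref{grad}, because $|u|$ is also a minimizer and so solves the Euler--Lagrange equation. \hfill$\Box$

\section{Continuity and semiconcavity of the Hardy constant}

In this section $C$ depends only on $n$ and $I$.

\begin{lem}\label{taylor}
For every $\rho\in\D$ the function $F(\cdot,\rho)$ is differentiable on $I$, with
\begin{equation}\label{Fprime}
F'(q,\rho)=\int_\Omega\big(|V_q|^q\ln|V_q|-|V_q|^q+|V_q|^{q-2}V_q\cdot\nabla d\big)\rho\,dx.
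\end{equation}
Moreover $|F'(q,\rho)|\le C$ and $|F'(q,\rho)-F'(p,\rho)|\le C|q-p|^\kappa$ for $p,q\in I$.
\end{lem}
{\em Proof.} We have $|V_q|\le M+1$ and $\partial_qV_q=-(V_q-\nabla d)/q$, so (\ref{Fprime}) follows by differentiation under the integral sign. For $q\in I$ and $|Y|\le M+1$, the functions $|Y|^q\ln|Y|$ and $|Y|^q$ are Lipschitz in $(q,Y)$, and $|Y|^{q-2}Y$ is H\"older continuous in $(q,Y)$ with exponent $\kappa$. This gives the estimates. \hfill$\Box$

For $p\in I$, let $S_p=S_p(\Omega)$ be the set of all limits of $F'(p,\rho_k)$ along sequences $\rho_k\in\D$ with $F(p,\rho_k)\to H_p$. By Lemmas~\ref{dens} and~\ref{taylor} it is a non-empty compact subset of $[-C,C]$.

\begin{thm}\label{cont}
Let $\Omega\subsetneq\R^n$ be any domain. Then for all $p,q\in I$ and $\ell\in S_p$,
\begin{equation}\label{semi}
|H_q-H_p|\le C|q-p|,\qquad H_q\le H_p+\ell(q-p)+C|q-p|^{1+\kappa}.
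\end{equation}
At each interior point $p$ of $I$, the right and left derivatives of $H_p$ exist and equal $\min S_p$ and $\max S_p$ respectively. The map $p\mapsto H_p$ is differentiable on $]1,\infty[$ outside an at most countable set, and its derivative is continuous on the set where it exists.
\end{thm}
{\em Proof.} By Lemmas~\ref{dens} and~\ref{taylor}, $H_q$ is an infimum of functions with a common Lipschitz constant. This gives the first inequality. The second follows by letting $k\to\infty$ in
\[
H_q\le F(q,\rho_k)\le F(p,\rho_k)+F'(p,\rho_k)(q-p)+C|q-p|^{1+\kappa}.
\]

Next we claim that if $q_k\to p$ and $\ell_k\in S_{q_k}$, then every limit point of $(\ell_k)$ lies in $S_p$. Indeed, choose $\rho_k\in\D$ with $F(q_k,\rho_k)\le H_{q_k}+1/k$ and $|F'(q_k,\rho_k)-\ell_k|\le1/k$. Then $F(p,\rho_k)\to H_p$ and $F'(p,\rho_k)-\ell_k\to0$ by Lemma~\ref{taylor}.

For $q>p$ and $\ell_q\in S_q$, inequality (\ref{semi}) applied at $p$ and at $q$ gives
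\[
\ell_q-C(q-p)^\kappa\le\frac{H_q-H_p}{q-p}\le\min S_p+C(q-p)^\kappa.
\]
By the claim, the right derivative exists and equals $\min S_p$. The left derivative is treated in the same way. Thus $H_p$ is differentiable exactly where $S_p$ is a single point, and the claim gives the continuity of the derivative. Finally, for any real function, the points at which the two one-sided derivatives exist and differ form an at most countable set. \hfill$\Box$

\noindent{\bf Remarks.} (1) Theorem~\ref{cont} contains the openness of $\{p:H_p>0\}$ proved in \cite{KZ}.

\noindent(2) The exceptional set need not be empty. If $\Omega$ is the exterior of a ball in $\R^3$, then $H_2=1/4$, see \cite{MMP}. Rescaling at the boundary and at infinity and using (\ref{usc}), we get $H_q\le\min\{c_q,|(3-q)/q|^q\}$. These two curves cross transversally at $(2,1/4)$, so $H_q$ is not differentiable at $q=2$.

\section{Non-existence of minimizers}

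In this section $p$ is fixed, $p'=p/(p-1)$, $v=(p-1)/p$, and $u$ is a positive weak solution of
\begin{equation}\label{crit}
-\Delta_pu=c_p\,u^{p-1}/d^p\quad\mbox{in }\Omega.
\end{equation}
We assume that in the ball $B(0,10)$ the domain coincides with the epigraph of a function $h:\R^{n-1}\to\R$, where $h(0)=0$ and $h$ has Lipschitz constant $\theta\le1$. Our aim is to show that $u/d\notin L^p(\Omega)$ when $\theta$ is small. The constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $n$ and $p$.

We use the distance as a coordinate. For $y\in\R^{n-1}$ and $t>0$ let
\[
g(y,t)=\max_{|z|\le t}\big(h(y+z)+\sqrt{t^2-|z|^2}\big).
\]
The map $(y,t)\mapsto x=(y,g(y,t))$ is bi-Lipschitz onto the epigraph of $h$, and $t$ is the distance from $x$ to the graph. In particular $d(x)=t$ when $|y|\le1$ and $t\le1$. In this section $\nabla$ acts on $y$, and $\nabla_x$ is the full gradient. Let $j(\xi)=\sqrt{1+|\xi|^2}$ and $J=j(\nabla g)$. Since $|\nabla_xd|=1$, we have almost everywhere
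\[
|\nabla g|\le\theta,\quad g_t=J,\quad\nabla_xd=\frac{(-\nabla g,1)}J,\quad dx=J\,dy\,dt,\quad\nabla_xf=(\nabla f,0)+f_t\nabla_xd.
\]

The field $V=d\nabla_xu/u$ is bounded by Lemma~\ref{grad}. We set
\[
\sigma=v^{1-p}|V|^{p-2}V,\qquad E=\sigma-\nabla_xd,\qquad E_\nu=E\cdot\nabla_xd,\qquad\omega=\ln(u^p/d^{p-1}),
\]
and we denote by $E'$ the first $n-1$ components of $E$. Equation (\ref{crit}) becomes
\[
\dv_x\sigma=-\frac bd,\qquad b=(p-1)\Big(\frac{|\sigma|^{p'}}{p'}+\frac1p-\sigma\cdot\nabla_xd\Big).
\]
The bracket is the remainder in the first order Taylor expansion of the strictly convex function $|\cdot|^{p'}/p'$ at the unit vector $\nabla_xd$. As $\sigma$ is bounded, $c|E|^2\le b\le C|E|^2$. For every Lipschitz function $f$ with compact support in $\{|y|<1,\ 0<t<1\}$ we thus have
\begin{equation}\label{weak}
\iint\big(Jf_t-\nabla g\cdot\nabla f+JE'\cdot\nabla f+JE_\nu f_t\big)\,dy\,dt=\iint Jbf\,dy\,\frac{dt}t.
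\end{equation}
Moreover $d\nabla_x\omega=(p-1)(|\sigma|^{p'-2}\sigma-\nabla_xd)$. Expanding at $\sigma=\nabla_xd$ and using $(p-1)(p'-1)=1$, we obtain
\begin{equation}\label{omega}
t|\nabla\omega|+t|\omega_t|\le C|E|,\qquad JE_\nu=t(J\omega_t-\nabla g\cdot\nabla\omega)+O(|E|^2).
\end{equation}

Fix once and for all $0\le\zeta\in C_c^\infty(\{|y|<1\})$ with $\int\zeta^2dy=1$. Let $G=\zeta g$ and $Z=\zeta J=G_t$. We denote by $\|\cdot\|$ the norm of $L^2(\R^{n-1})$ and by a hat the unitary Fourier transform in $y$. For $0<t<1$ we define
\begin{gather*}
\alpha(t)^2=\int\min\{1,t^2|k|^2\}\,|k|^2|\hat G|^2dk,\qquad
\beta(t)^2=\int\min\{t^2|k|^2,t^{-2}|k|^{-2}\}\,|k|^2|\hat G|^2dk,\\
e(t)=\|\zeta E(\cdot,t)\|,\qquad m(t)=\int\zeta^2\omega(y,t)\,dy.
\end{gather*}
Note that $\beta\le\alpha\le C$ and $|tm'|\le Ce\le C$. We have $\nabla G=\zeta\nabla g+g\nabla\zeta$, and $g\nabla\zeta$ is Lipschitz with compact support. Hence Plancherel's theorem gives
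\begin{equation}\label{mod}
\big\|\zeta\,(\nabla g(\cdot+z,t)-\nabla g(\cdot,t))\big\|\le C(\alpha+t),\qquad|z|\le t.
\end{equation}
Since $|\nabla j(\xi)|\le\theta$ for $|\xi|\le\theta$, it follows that $\|Z(\cdot+z,t)-Z(\cdot,t)\|\le C(\theta\alpha+t)$. Squaring and averaging over $|z|\le t$ we get
\begin{equation}\label{Z}
\int\min\{1,t^2|k|^2\}\,|\hat Z|^2dk\le C(\theta\alpha+t)^2.
\end{equation}

Finally, given $\chi\in C_c^\infty(]0,1[)$, we set
\begin{gather*}
\varphi=\chi^2,\qquad\psi=t\varphi',\qquad\av f=\int_0^1\varphi f\,\frac{dt}t,\\
N=\int_0^1\Big[(|\psi|+|t\chi'|^2)(\alpha^2+e^2+t)+\varphi t\Big]\frac{dt}t+\int_0^1|\psi'|\,dt.
\end{gather*}
We need three estimates, all uniform in $\chi$. The first says that the level set $\{d=t\}$ oscillates on average much less at wavelengths comparable to $t$ than at shorter ones.

\begin{lem}\label{low}
For every $\epsilon>0$ there exists $C_\epsilon$ such that
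\[
\av{\beta^2}\le(\epsilon+C_\epsilon\theta^2)\av{\alpha^2}+C_\epsilon N.
\]
\end{lem}
{\em Proof.} Every Lipschitz function $w$ with compact support in $]0,\infty[$ satisfies
\begin{equation}\label{oned}
\int_0^\infty\min\{\tau^2,\tau^{-2}\}|w|^2\frac{d\tau}\tau\le\epsilon\int_0^\infty\min\{1,\tau^2\}|w|^2\frac{d\tau}\tau+C_\epsilon\int_0^\infty\min\{1,\tau^4\}|w'|^2\frac{d\tau}\tau.
\end{equation}
To see this, let $T$ be large. For $\tau>T$ the weight on the left is at most $T^{-2}$. For $\tau\le T$ we use
\[
\sup_{[1,T]}|w|^2\le\frac2{\ln T}\int_1^T|w|^2\frac{d\tau}\tau+C_T\int_1^T|w'|^2\frac{d\tau}\tau,\qquad
\int_0^1\tau|w|^2d\tau\le|w(1)|^2+\int_0^1\tau^3|w'|^2d\tau,
\]
where the second inequality comes from an integration by parts.

For fixed $k\ne0$ we apply (\ref{oned}) to $w(\tau)=\chi(t)|k|\hat G(k,t)$, $t=\tau/|k|$. Then $w'=\chi\hat Z+(t\chi')|k|\hat G/\tau$. We integrate in $k$, and use (\ref{Z}) and the inequality $\tau^{-2}\min\{1,\tau^4\}\le\min\{1,\tau^2\}$. The lemma follows. \hfill$\Box$

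\begin{lem}\label{high}
We have $\av{\alpha^2}\le C\big(\av{\beta^2}+\theta\av{\alpha^2}+\av{e^2}+N\big)$.
\end{lem}
{\em Proof.} Let $\mu$ be smooth and radial, with $0\le\mu\le1$, $\mu(k)=0$ for $|k|\le1$ and $\mu(k)=1$ for $|k|\ge2$. Define $\Gamma$ by $\hat\Gamma=\mu(tk)\hat G$. The Fourier transforms of $\Gamma$ and $\Gamma_t$ are supported in $\{t|k|\ge1\}$, and by (\ref{Z})
\[
\|\Gamma/t\|+\|\nabla\Gamma\|+\|\Gamma_t\|\le C(\alpha+t).
\]
Moreover $\Gamma(y,t)$ is the integral in $z$ of $G(y,t)-G(y-z,t)$ against a radial Schwartz kernel of scale $t$. For $|y|\le1$ this difference equals $g(y,t)\nabla\zeta(y)\cdot z+O(\zeta(y)|z|+|z|^2)$. Hence $|\Gamma|\le C(t\zeta+t^2)$ for $|y|\le1$.

We take $f=\varphi\zeta\Gamma/t$ in (\ref{weak}), so that $tf_t=\zeta\big((\psi-\varphi)\Gamma/t+\varphi\Gamma_t\big)$. For almost every $t$,
\begin{align*}
t\int\nabla g\cdot\nabla f\,dy&=\varphi\int\nabla G\cdot\nabla\Gamma\,dy+\varphi\int\Gamma\big(\dv(g\nabla\zeta)+\nabla g\cdot\nabla\zeta\big)dy\\
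&=\varphi\int\mu(tk)|k|^2|\hat G|^2dk+O(\varphi t)\ \ge\ \varphi(\alpha^2-4\beta^2-Ct).
\end{align*}
The other terms satisfy
\begin{align*}
t\Big|\int Jf_t\,dy\Big|&\le C(\varphi+|\psi|)(\theta\alpha+t)(\alpha+t),\\
t\Big|\int(JE'\cdot\nabla f+JE_\nu f_t)\,dy\Big|&\le C(\varphi+|\psi|)\big(e(\alpha+t)+t\big),\\
\Big|\int Jbf\,dy\Big|&\le C\varphi(e^2+t).
\end{align*}
In the first of these we used (\ref{Z}) and the location of the Fourier supports. We integrate with respect to $dt/t$ and absorb the term $C\av{e\alpha}$ by Young's inequality. \hfill$\Box$

\begin{lem}\label{mean}
We have $\displaystyle c\av{e^2}\le\int_0^1\psi m'\,dt+C\big(\theta\av{\alpha^2+e^2}+\av{\alpha\beta}+N\big)$.
\end{lem}
{\em Proof.} Let $\eta$ be a radial mollifier supported in the unit ball, and set
\[
\gamma(y,t)=\int\eta(z)g(y-tz,t)\,dz,\qquad\xi=\nabla\gamma,\qquad r=\gamma_t-j(\xi),\qquad a=\frac1{j(\xi)}.
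\]
Then $|\xi|\le\theta$ and $\gamma_t=\int\eta(z)(J-z\cdot\nabla g)(y-tz,t)\,dz$. We claim that
\begin{equation}\label{smooth}
\|\zeta(\nabla g-\xi)\|+\|\zeta(g-\gamma)/t\|+\|\zeta r\|+\|\zeta t\xi_t\|\le C(\alpha+t),\qquad\|\zeta t\nabla\xi\|\le C(\beta+t).
\end{equation}
Indeed, each of $\nabla g-\xi$, $(g-\gamma)/t$, $\gamma_t-J$ and $t\xi_t=t\nabla\gamma_t$ is an integral of increments of $\nabla g$ or of $J$, of step at most $t$, against a fixed finite measure. Here we use that $z\eta(z)$ and all derivatives of $\eta(z)$ and $z\eta(z)$ have mean zero. Also $|J-j(\xi)|\le\theta|\nabla g-\xi|$. So the first estimate follows from (\ref{mod}) and Minkowski's inequality. For the second, $\zeta t\nabla\xi$ differs by $O(t)$ in $L^2$ from the convolution of $\nabla G$ with $t^{1-n}(\nabla\eta)(\cdot/t)$. The multiplier of this convolution is bounded by $C\min\{t|k|,(t|k|)^{-1}\}$.

We take $f=\varphi\zeta^2a$ in (\ref{weak}). The right-hand side is at least $c\av{e^2}$. On the left, the terms containing $\nabla\zeta$ are $O(\int\varphi\,dt)=O(N)$. The remaining ones are
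\begin{gather*}
T_1=\iint\varphi\zeta^2(Ja_t-\nabla g\cdot\nabla a)\,dy\,dt,\qquad T_2=\iint\varphi\zeta^2J(E'\cdot\nabla a+E_\nu a_t)\,dy\,dt,\\
T_3=\iint\psi\zeta^2aJ\,dy\,\frac{dt}t,\qquad T_4=\iint\psi\zeta^2aJE_\nu\,dy\,\frac{dt}t.
\end{gather*}

Since $|a_t|+|\nabla a|\le\theta(|\xi_t|+|\nabla\xi|)$, (\ref{smooth}) gives $|T_2|\le C(\theta\av{\alpha^2+e^2}+N)$. For the same reason, replacing $J$ and $\nabla g$ by $j(\xi)$ and $\xi$ changes $T_1$ by at most $C(\theta\av{\alpha^2}+N)$. From $\xi_t=\nabla(j(\xi))+\nabla r$ we obtain the exact identity
\[
j(\xi)a_t-\xi\cdot\nabla a=-a^2\xi\cdot\nabla r.
\]
By (\ref{smooth}),
\[
\Big|\int\zeta^2a^2\xi\cdot\nabla r\,dy\Big|=\Big|\int r\dv(\zeta^2a^2\xi)\,dy\Big|\le C\frac{(\alpha+t)(\beta+t)}t+C.
\]
Hence $|T_1|\le C(\theta\av{\alpha^2}+\av{\alpha\beta}+N)$.

For $T_3$ we write $aJ=1+a^2\xi\cdot\nabla(g-\gamma)+O(|\nabla g-\xi|^2)$. The constant term contributes $\int\varphi'dt=0$. After an integration by parts in $y$, (\ref{smooth}) shows that the other two contribute $O(N)$.

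By (\ref{omega}), $aJE_\nu=t\omega_t-ta\xi\cdot\nabla\omega+O(|E|^2+|E||\nabla g-\xi|)$. Therefore
\[
T_4=\int_0^1\psi m'\,dt-T_5+O(N),\qquad T_5=\iint\psi\zeta^2a\xi\cdot\nabla\omega\,dy\,dt.
\]
The field $U=t\psi\zeta^2a\xi$ is Lipschitz with compact support. Approximating $\omega$ by smooth functions, we get $\iint(U_t\cdot\nabla\omega-\omega_t\dv U)\,dy\,dt=0$, that is
\[
T_5=\iint\Big(\psi\,t\omega_t\dv(\zeta^2a\xi)-\psi'\zeta^2a\xi\cdot t\nabla\omega-\psi\zeta^2(a\xi)_t\cdot t\nabla\omega\Big)dy\,dt.
\]
By (\ref{omega}) and (\ref{smooth}), each of the three terms is $O(N)$. \hfill$\Box$

\begin{thm}\label{nonex}
There exists $\theta_0=\theta_0(n,p)>0$ with the following property. Suppose that near one of its boundary points the domain $\Omega$ is, in suitable orthonormal coordinates, the epigraph of a function with Lipschitz constant at most $\theta_0$. Then every positive solution $u$ of (\ref{crit}) satisfies $\int_\Omega(u/d)^pdx=\infty$.
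\end{thm}
{\em Proof.} After extending the function and rescaling, we are in the setting of this section with $\theta=\theta_0$. Given a small $\epsilon>0$, choose $\theta_0\le\epsilon$ with $C_\epsilon\theta_0^2\le\epsilon$. Lemma~\ref{low} then gives
\[
\av{\beta^2}\le2\epsilon\av{\alpha^2}+C_\epsilon N,\qquad\av{\alpha\beta}\le3\sqrt\epsilon\av{\alpha^2}+\epsilon^{-1/2}C_\epsilon N.
\]
We fix $\epsilon$ so small, depending on $n$ and $p$, that these terms and those carrying the factor $\theta$ can be absorbed in Lemmas~\ref{high} and~\ref{mean}. We pass to the variable $s=-\ln t$ and write $\Phi(s)=\varphi(e^{-s})$, $\tilde m(s)=m(e^{-s})$. Then $\psi=-\Phi'$, $|\tilde m'|\le Ce$, and the two lemmas give
\begin{equation}\label{key}
c\int_0^\infty\Phi\,(\alpha^2+e^2)\,ds\le\int_0^\infty\Phi'\tilde m'\,ds+CN.
\end{equation}

Let $\chi_0$ be smooth and non-decreasing, with $\chi_0(s)=0$ for $s\le1$ and $\chi_0(s)=1$ for $s\ge2$. Let $R\ge2$. We first take $\chi=\chi_0(s)\chi_0(R+2-s)$. Since $\alpha$ and $e$ are bounded, the right-hand side of (\ref{key}) is bounded independently of $R$. Hence
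\begin{equation}\label{carleson}
\int_0^\infty(\alpha^2+e^2)\,ds\le C.
\end{equation}

Next, for $L\ge R+1$, we take
\[
\chi=\chi_0(s)\,\chi_0(3-s/L)\Big(\int_0^s\chi_0(R+2-s')\,ds'\Big)^{1/2}.
\]
Then $\Phi\le s$, and $|d\chi/ds|$, $|\Phi'|$ and $\int|\Phi''|ds$ are bounded independently of $R$ and $L$. So $N\le C$ by (\ref{carleson}). Moreover $\Phi'=1$ on $[2,R]$, $\Phi'=0$ on $[R+1,L]$ and on $[2L,\infty[$, and $|\Phi'|\le CR/L$ on $[L,2L]$. Thus (\ref{key}) and (\ref{carleson}) give
\[
0\le\tilde m(R)-\tilde m(2)+C+\frac{CR}L\int_L^{2L}e\,ds\le\tilde m(R)-\tilde m(2)+C+\frac{CR}{\sqrt L}.
\]
Letting $L\to\infty$, we see that $m(t)$ is bounded below as $t\to0$. By Jensen's inequality,
\[
\int_\Omega\frac{u^p}{d^p}dx\ge c\int_0^1\!\!\int\zeta^2\exp(\omega)\,dy\,\frac{dt}t\ge c\int_0^1\exp(m(t))\,\frac{dt}t=\infty.
\]
This proves the theorem. \hfill$\Box$

\section{Differentiability of the Hardy constant}

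By Theorem~\ref{cont}, we have to find out when $S_p$ is a single point. We always take $p$ in the interior of $I$. It is known that a spectral gap yields a unique minimizer, see e.g.\ \cite{MMP,Te,LP}. We include the argument because we need the behaviour of minimizing sequences.

\begin{lem}\label{comp}
Let $\rho_k\in\D$ satisfy $F(p,\rho_k)\to H_p$. If $H_p$ is not attained, then $\rho_k\to0$ locally uniformly. If $p\in\A$, then $R_p$ has exactly one positive minimizer $u_p$ with $\int_\Omega(u_p/d)^pdx=1$, and, with $\rho=(u_p/d)^p$, we have $\rho_k\to\rho$ in $L^1(\Omega)$ and $F'(p,\rho_k)\to F'(p,\rho)$.
\end{lem}
{\em Proof.} The functions $\ln\rho_k$ are locally equi-Lipschitz, $\int_\Omega\rho_kdx=1$, and $\Omega$ is connected. So any subsequence has a further subsequence converging locally uniformly to a function $\rho$ which is either positive or identically zero. Let $\mu=\int_\Omega\rho\,dx\in[0,1]$. Denote by $V^k$ the field $V_p$ associated with $\rho_k$. If $\mu>0$, then $\rho/\mu\in\D$ and $V^k$ converges weakly$^*$ in $L^\infty$ to the field $V$ associated with $\rho/\mu$. If $\mu=0$ we set $V=0$.

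Let $K\subset\Omega$ be compact and let $\lambda_K$ be the infimum of $R_p$ on $C_c^\infty(\Omega\setminus K)\setminus\{0\}$. Let $\vartheta_j=1-\eta_j$, with $\eta_j$ as in (\ref{cut}) and $j$ large. We use $\vartheta_jd\rho_k^{1/p}$ as a test function for $\lambda_K$. Since $V^k$ and $d\nabla\eta_j$ are uniformly bounded, we get
\[
F(p,\rho_k)\ge\int_\Omega(1-\vartheta_j^p)|V^k|^p\rho_kdx+\lambda_K\int_\Omega\vartheta_j^p\rho_kdx-C\int_{{\rm supp}\,\nabla\eta_j}\rho_kdx.
\]
We let $k\to\infty$, using weak lower semicontinuity in the first integral. Then we let $j\to\infty$ and take the supremum over $K$. This gives
\[
H_p\ge\int_\Omega|V|^p\rho\,dx+(1-\mu)H_p^\infty\ge\mu H_p+(1-\mu)H_p^\infty\ge H_p.
\]
Hence $d\rho^{1/p}$ is a minimizer whenever $\mu>0$, which proves the first claim.

If $p\in\A$, then $\mu=1$, so $\rho_k\to\rho$ in $L^1$ by Scheff\'e's lemma. It follows that $\int_\Omega|V^k|^p\rho\,dx\to\int_\Omega|V|^p\rho\,dx$. By uniform convexity $V^k\to V$ in $L^p(\rho\,dx)$, and (\ref{Fprime}) gives $F'(p,\rho_k)\to F'(p,\rho)$.

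It remains to prove uniqueness, which also gives the convergence of the whole sequence. We use the convexity argument of \cite{BK}. By Lemma~\ref{dens}, two normalized positive minimizers have densities $\rho,\tilde\rho\in\D$. If $V,\tilde V$ are their fields, then the field of $(\rho+\tilde\rho)/2$ is $(\rho V+\tilde\rho\tilde V)/(\rho+\tilde\rho)$. Strict convexity of $|\cdot|^p$ forces $V=\tilde V$, hence $\rho=\tilde\rho$. \hfill$\Box$

\begin{thm}\label{gap}
Let $\Omega\subsetneq\R^n$ be any domain. Then $\A$ is open, the map $p\mapsto H_p$ is of class $C^1$ on $\A$, and
\begin{equation}\label{formula}
H_p'=\int_\Omega|\nabla u_p|^p\ln\frac{d|\nabla u_p|}{u_p}\,dx+\int_\Omega\frac{u_p}d\,|\nabla u_p|^{p-2}\nabla u_p\cdot\nabla d\,dx-H_p,\quad p\in\A.
\end{equation}
\end{thm}
{\em Proof.} Let $p\in\A$. By Lemma~\ref{comp}, $S_p$ consists of the single number $F'(p,(u_p/d)^p)$, which is the right-hand side of (\ref{formula}). In view of Theorem~\ref{cont}, it only remains to show that $\A$ is open.

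Let $K\subset\Omega$ be a closed ball. If $H_{p,K}=H_p$, then Lemma~\ref{dens} gives a minimizing sequence in $\D$ with $\int_K\rho_kdx\to0$, contrary to Lemma~\ref{comp}. So $H_{p,K}>H_p$. By Lemmas~\ref{dens} and~\ref{taylor} both sides are continuous in $p$. Hence $H_q^\infty\ge H_{q,K}>H_q$ for $q$ near $p$. \hfill$\Box$

The unbounded case of the next theorem will be needed in the last section.

\begin{thm}\label{diff}
Let $\Omega$ be a domain of class $C^1$ which is bounded, or which coincides with a half-space outside a ball. Then $H_p\le c_p=H_p^\infty$, and $H_p$ is attained if and only if $H_p<c_p$. The map $p\mapsto H_p$ is of class $C^1$ on $]1,\infty[$. Its derivative is given by (\ref{formula}) if $H_p<c_p$, and by
\[
H_p'=c_p'=c_p\Big(\ln\frac{p-1}p+\frac1{p-1}\Big)>0\qquad\mbox{if }H_p=c_p.
\]
\end{thm}
{\em Proof.} Blowing up at a boundary point we obtain a half-space. The corresponding test functions concentrate at that point, so $H_p\le H_p^\infty\le c_p$.

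Let $\epsilon>0$. Let $\nu$ be a smooth vector field on $\R^n$ which is within $\epsilon/2$ of the inner unit normal on $\partial\Omega$. In the unbounded case we take it equal to the normal of the half-space outside a ball. At almost every $x$, the vector $\nabla d(x)$ is the inner normal at the boundary point nearest to $x$. In the unbounded case it tends to the normal of the half-space as $|x|\to\infty$. Hence there is a compact set $K\subset\Omega$ such that
\begin{equation}\label{nu}
|\nu-\nabla d|+d\,|\dv\nu|\le\epsilon\quad\mbox{a.e. in }\Omega\setminus K.
\end{equation}
By the divergence theorem and density, every $u\in\W$ satisfies
\begin{equation}\label{div}
p\int_\Omega\frac{|u|^{p-2}u}{d^{p-1}}\,\nu\cdot\nabla u\,dx=\int_\Omega\big((p-1)\nu\cdot\nabla d-d\dv\nu\big)\frac{|u|^p}{d^p}dx.
\end{equation}
Applying this and H\"older's inequality to $u\in C_c^\infty(\Omega\setminus K)$, and letting $\epsilon\to0$, we get $H_p^\infty\ge c_p$. So $\A=\{p:H_p<c_p\}$, and for these exponents Lemma~\ref{comp} and Theorem~\ref{gap} apply.

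Now let $H_p=c_p$. A minimizer would give a positive solution of (\ref{crit}) with $u/d\in L^p(\Omega)$. This is excluded by Theorem~\ref{nonex}, since a $C^1$ boundary is locally a graph with arbitrarily small Lipschitz constant. By Lemma~\ref{comp}, any sequence $\rho_k\in\D$ with $F(p,\rho_k)\to c_p$ therefore tends to zero locally uniformly.

Let $V^k$ be the corresponding fields and let $v=(p-1)/p$. From (\ref{nu}) and (\ref{div}) with $u=d\rho_k^{1/p}$, and since $\epsilon$ is arbitrary, we obtain $\int_\Omega V^k\cdot\nabla d\,\rho_kdx\to v$. Consequently
\[
\int_\Omega\Big(|V^k|^p-v^p-pv^{p-1}(V^k\cdot\nabla d-v)\Big)\rho_kdx\to0.
\]
The fields are uniformly bounded, so by strict convexity the bracket is at least a constant times $|V^k-v\nabla d|^2$. Thus $\int_\Omega|V^k-v\nabla d|^2\rho_kdx\to0$, and (\ref{Fprime}) gives
\[
F'(p,\rho_k)\to v^p\ln v-v^p+v^{p-1}=c_p'.
\]
So $S_p=\{c_p'\}$. We have shown that $S_p$ is a single point for every $p$, and Theorem~\ref{cont} completes the proof. \hfill$\Box$

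\section{A Lipschitz counterexample}

The idea is to place on a face of a cube infinitely many small bumps of two kinds, whose Hardy constants cross transversally. Until the end of the proof of Theorem~\ref{counter} we take $n\in\{3,4\}$ and $p_*=n/2$. We write $x=(y,z)\in\R^{n-1}\times\R$. For a non-negative Lipschitz function $h$ with compact support we set $U_h=\{z>h(y)\}$. The shear mapping $U_{\tau h}$ onto $U_{\tau'h}$ is bi-Lipschitz with constant $1+O(|\tau-\tau'|)$. Together with Theorem~\ref{cont}, this shows that $H_q(U_{\tau h})$ is continuous in $(\tau,q)$.

\begin{lem}\label{bumps}
Let $h_1(y)=(1-|y|)_+$.

\noindent{\rm(i)} $H_{p_*}(U_{\tau h_1})\ge c_{p_*}$ for all $\tau\ge0$.

\noindent{\rm(ii)} If $p_*<q<n-1$, then $H_q(U_{\tau h_1})<c_{p_*}$ for large $\tau$.

\noindent{\rm(iii)} There exists $0\le h_2\in C_c^\infty(\R^{n-1})$ with $H_{p_*}(U_{h_2})<c_{p_*}$.
\end{lem}
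{\em Proof.} (i) We use the vector field method, see e.g.\ \cite{BFT}. Let $\tau>0$, $p=p_*$ and $v=(p-1)/p$. We have $d=\min\{z,\delta\}$, where $\delta$ is the distance to the convex cone $\{z\le\tau(1-|y|)\}$. Let $r=|y|$ and $w=\delta\,\partial_r\delta/r$.

Where the nearest point of the cone is its vertex, $w=1$ and $\delta\Delta\delta=n-1$. Elsewhere $\delta$ is an affine function of $(r,z)$, $0<w\le1$ and $\delta\Delta\delta=(n-2)w$. The function $w$ is locally Lipschitz, and $\delta\nabla\delta\cdot\nabla w=w(1-w)$ in both regions.

Set $s=1$ where $z<\delta$, set $s=1-2w$ where $\delta<z$, and let $\sigma=s\nabla d$. Since $n-2=2(p-1)$, off the hypersurface $\{z=\delta\}$ we have
\[
-d\dv\sigma+(p-1)\sigma\cdot\nabla d\ \ge\ \frac{1-s^2}2+(p-1)s^2\ \ge\ v+(p-1)v|s|^{p'}.
\]
The last inequality reads $\frac12\ge\frac13+\frac16|s|^3$ if $n=3$, and is an identity if $n=4$. On $\{z=\delta\}$ the singular part of $\dv\sigma$ is a positive multiple of
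\[
\big((1-2w)\nabla\delta-\nabla z\big)\cdot(\nabla z-\nabla\delta)=-2(1-w)(1-\nabla z\cdot\nabla\delta)\le0.
\]
Therefore, for $u\in C_c^\infty(U_{\tau h_1})$, Young's inequality gives
\[
v\int\big(1+(p-1)|s|^{p'}\big)\frac{|u|^p}{d^p}dx\le p\int|s|\frac{|u|^{p-1}}{d^{p-1}}|\nabla u|\,dx\le v^{1-p}\int|\nabla u|^pdx+(p-1)v\int|s|^{p'}\frac{|u|^p}{d^p}dx.
\]
This is (\ref{hardy}) with $c=v^p=c_p$.

(ii) Dilate $U_{\tau h_1}$ by the factor $\tau^{-1/2}$ and translate, so that the point $(0,\tau/2)$ goes to the origin. As $\tau\to\infty$ these domains converge to $(\R^{n-1}\setminus\{0\})\times\R$. By (\ref{usc}), $\limsup_{\tau\to\infty}H_q(U_{\tau h_1})\le((n-1-q)/q)^q<c_{p_*}$.

(iii) Fix $0\ne u\in C_c^\infty(]-1,1[^{n-1}\times]0,1[)$, and let $Y=\epsilon{\mathbb Z}^{n-1}\cap[-2,2]^{n-1}$. Since $p_*<n-1$, lines have zero $p_*$-capacity. So $u$ can be approximated in $W^{1,p_*}$ by test functions $\tilde u$, supported in the same box, which vanish near $Y\times\R$. Let $h_2$ be a sum of smooth bumps of height $1$ centred at the points of $Y$, so narrow that ${\rm supp}\,\tilde u\subset U_{h_2}$. Then $d\le\sqrt n\,\epsilon$ on ${\rm supp}\,\tilde u$. Hence $H_{p_*}(U_{h_2})\le C(u)\epsilon^{p_*}$, and we take $\epsilon$ small. \hfill$\Box$

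\begin{lem}\label{glue}
Let $D$ be a domain which coincides with $\{z>0\}$ near a point $x_0=(y_0,0)$. Let $D_\epsilon$ be obtained from $D$ by removing the bump $\{0<z\le\epsilon h((y-y_0)/\epsilon)\}$. Then for every $p>1$,
\[
\liminf_{\epsilon\to0}H_p(D_\epsilon)\ge\min\{H_p(D),H_p(U_h)\}.
\]
\end{lem}
{\em Proof.} Take a logarithmic partition of unity $\chi_1^p+\chi_2^p=1$ with $\chi_1=1$ for $|x-x_0|\le\epsilon^{2/3}$, $\chi_2=1$ for $|x-x_0|\ge\epsilon^{1/3}$, and $|\nabla\chi_i|\le C/(|x-x_0||\ln\epsilon|)$. Let $d_\epsilon$ and $d_D$ be the distance functions of $D_\epsilon$ and $D$. Since $d_\epsilon\le d_D\le|x-x_0|$, for $u\in C_c^\infty(D_\epsilon)$ and any $\delta>0$ we have
\[
\sum_{i=1}^2\int|\nabla(\chi_iu)|^pdx\le(1+\delta)\int|\nabla u|^pdx+\frac{C_\delta}{|\ln\epsilon|^p}\int\frac{|u|^p}{d_\epsilon^p}dx.
\]
On the support of $\chi_1u$, the function $d_\epsilon$ is the distance function of a rescaled copy of $U_h$. On the support of $\chi_2u$ we have $d_\epsilon\ge\min\{d_D,|x-x_0|-C\epsilon\}\ge(1-C\epsilon^{1/3})d_D$. We apply the two Hardy inequalities, and let $\epsilon\to0$ and then $\delta\to0$. \hfill$\Box$

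\begin{thm}\label{counter}
For every $n\ge3$ there exists a bounded Lipschitz domain $\Omega\subset\R^n$ for which the map $p\mapsto H_p$ is not differentiable at some point of $]1,\infty[$.
\end{thm}
{\em Proof.} Let $n\in\{3,4\}$, let $I$ be a fixed neighbourhood of $p_*$, and write $f_i(\tau,q)=H_q(U_{\tau h_i})$ for $i=1,2$. Note that $f_i(0,q)=c_q$.

{\em Step 1: a curve with negative slope.} Let $\delta>0$ be small. By Lemma~\ref{bumps}, for $T$ large enough the function $L(q)=\min_{0\le\tau\le T}f_1(\tau,q)$ satisfies $L(p_*)=c_{p_*}>L(p_*+\delta)$. By Theorem~\ref{cont} it is Lipschitz, with a constant independent of $T$. So there exists $p\in]p_*,p_*+\delta[$ at which $L'(p)$ exists and is negative.

Let $\lambda=L(p)$, so that $\lambda=c_{p_*}+O(\delta)$. Since $L(q)\le c_q$ for all $q$ and $c_p'>0$, we have $\lambda<c_p$. Let $\tau_1>0$ be the smallest $\tau$ with $f_1(\tau,p)=\lambda$, and let $\ell_1\in S_p(U_{\tau_1h_1})$. Since $L\le f_1(\tau_1,\cdot)$ with equality at $p$, (\ref{semi}) gives $\ell_1=L'(p)<0$.

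{\em Step 2: a curve with positive slope.} By Lemma~\ref{bumps}(iii), for small $\delta$ we have $f_2(1,p)<\lambda<f_2(0,p)$. Let $\tau_2\in]0,1[$ be the smallest $\tau$ with $f_2(\tau,p)=\lambda$, and let $\ell_2\in S_p(U_{\tau_2h_2})$. We claim that $\ell_2>0$ if $\delta$ is small.

Otherwise, along a sequence $\delta\to0$, we have $\tau_2\to\tau$ and $\ell_2\to\ell\le0$. The constant in (\ref{semi}) does not depend on the domain, so in the limit
\[
f_2(\tau,p_*)=c_{p_*},\qquad f_2(\tau,q)\le c_{p_*}+\ell(q-p_*)+C|q-p_*|^{1+\kappa}.
\]
Theorem~\ref{diff} applies to $U_{\tau h_2}$ and gives $\ell=c_{p_*}'>0$, a contradiction. We now fix $\delta$ so that $\ell_2>0$.

{\em Step 3: the domain.} Let $D_0=]-1,1[^{n-1}\times]0,2[$, so that $H_p(D_0)=c_p>\lambda$. Let $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$, and let $s_k=(1-1/k)\tau_{i(k)}$. By the minimality of $\tau_1$ and $\tau_2$ we have $f_{i(k)}(s_k,p)>\lambda$.

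We obtain $D_k$ from $D_{k-1}$ as in Lemma~\ref{glue}, with $h=s_kh_{i(k)}$, $y_0=(2^{-k},0,\dots,0)$ and $\epsilon=\epsilon_k$. We choose $\epsilon_k\le8^{-k}$ so small that $H_p(D_k)>\lambda$ and the bump lies within distance $8^{-k}$ of $(y_0,0)$. The bumps have disjoint supports and uniformly bounded Lipschitz constants. Hence $\Omega=\bigcap_kD_k$ is a bounded Lipschitz domain.

Since $D_k\to\Omega$, (\ref{usc}) gives $H_p(\Omega)\ge\lambda$. The blow-ups of $\Omega$ by the factor $1/\epsilon_k$ at the $k$-th bump converge to $U_{\tau_1h_1}$ for odd $k$ and to $U_{\tau_2h_2}$ for even $k$. By (\ref{usc}) and (\ref{semi}),
\begin{equation}\label{corner}
H_q(\Omega)\le f_i(\tau_i,q)\le\lambda+\ell_i(q-p)+C|q-p|^{1+\kappa},\qquad q\in I,\ i=1,2.
\end{equation}
Thus $H_p(\Omega)=\lambda$. Since $\ell_1<0<\ell_2$, the map $q\mapsto H_q(\Omega)$ is not differentiable at $p$.

{\em Step 4: $n\ge5$.} Let $\Omega\subset\R^4$ be the domain just constructed, for which $p>2$, and let $Q=]0,1[^{n-4}$. On $\Omega\times Q$ we have
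\[
|\nabla u|^p\ge|\nabla_\Omega u|^p+|\nabla_Qu|^p,\qquad d^{-p}\le d_\Omega^{-p}+d_Q^{-p}.
\]
Hence $H_p(\Omega\times Q)\ge\min\{\lambda,c_p\}=\lambda$. The blow-ups at the bumps now converge to $U_{\tau_ih_i}\times\R^{n-4}$. So (\ref{corner}) also holds for $\Omega\times Q$, and we conclude as before. \hfill$\Box$

\end{document}
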